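# Logarithmic Regret with One Linear Minimization per Round on Strongly Convex Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that online learning with strongly convex losses over a strongly convex set admits $O(\log T)$ regret with one call per round to a linear minimization oracle. The bound is dimension-free and has the optimal order in $T$. The best previous bound was $O(\sqrt T)$. Our method treats feasibility as a saddle point problem and turns each oracle answer into a ball inscribed in the set. Using these balls in place of the set adds only a logarithmic term to the regret, which also gives $O(d\log T)$ regret for exp-concave losses in dimension $d$. Two lower bounds for deterministic learners delimit the result. With $Q$ calls in total, the regret is $\Omega(T/Q)$ even on a ball. Without curvature of the set, it is $\Omega(T/Q^{1/3})$.

## 1 Introduction

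Online Frank-Wolfe (FW) methods (Hazan and Kale, 2012) replace the projections of online gradient descent by linear minimization, which is often much cheaper. In each round $t=1,\dots,T$, a learner plays a point $x_t$ of a compact convex set $\mathcal K\subset\mathbb R^d$ and then receives a convex loss $f_t$. The goal is to control

$$\mathrm{Reg}_T:=\sum_{t=1}^T f_t(x_t)-\min_{u\in\mathcal K}\sum_{t=1}^T f_t(u),\qquad\text{using only}\quad \mathrm{LMO}(p)\in\arg\min_{s\in\mathcal K}\langle p,s\rangle .\tag{1}$$

With projections, strongly convex losses allow $O(\log T)$ regret (Hazan et al., 2007), and this order cannot be improved (Abernethy et al., 2008a). To our knowledge, it has remained open whether a linear minimization oracle (LMO) can give logarithmic regret on strongly convex sets with a constant number of calls per round. We show that one call per round suffices.

**Examples of strongly convex sets.** The $\ell_p$ and Schatten-$p$ balls with $1<p\le2$ are standard examples (Garber and Hazan, 2015). Another is a Minkowski sum of nondegenerate ellipsoids, such as the reachable set of a fully actuated discrete-time linear system with ball-constrained controls. Its LMO is a sum of closed-form expressions, whereas projecting onto it is a convex program.

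**Related work.** On general sets with convex losses, Hazan and Kale (2012) obtained $O(T^{3/4})$ regret. Sinha (2026), Weibel et al. (2026) and Aggarwal (2026) recently proved this order optimal. Strongly convex losses give $O(T^{2/3})$ (Garber and Kretzu, 2021), and exp-concave losses give $\tilde O(d^{2/3}T^{2/3})$ (Garber and Kretzu, 2023).

The closest results concern strongly convex sets. Wan and Zhang (2021) proved $O(\sqrt T)$ regret for strongly convex losses. Mhammedi (2022a) proved $\tilde O(\sqrt T)$ for all convex losses, with two calls per round.

Logarithmic regret was known under other assumptions:

- on polytopes, with dimension-dependent constants (Garber and Hazan, 2016);
- with membership or separation oracles (Levy and Krause, 2019; Mhammedi, 2022b);
- for linear losses whose sum grows linearly in norm (Huang et al., 2017).

Offline, an accurate projection onto a strongly convex set takes polynomially many LMO calls in the worst case (Grimmer and Liu, 2026; see arXiv:2612.16902 for the optimal rate). Simulating the projections one at a time is therefore too costly.

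Our starting point is the saddle point FW analysis of Gidel, Jebara and Lacoste-Julien (2017, §4), which builds on Dunn (1979). They couple two players through linear minimization and use the Lipschitz continuity of the oracle on a strongly convex set to make the coupling error second order in a gap function. Their argument requires the oracle queries to stay away from zero. We apply the idea to the saddle point problem that encodes feasibility, and we remove that requirement.

We also borrow three devices. Scaling an oracle answer towards an interior point appears in Abernethy et al. (2018) and Mhammedi (2022a). Penalizing the distance to a set is the reduction of Cutkosky and Orabona (2018). Attaching a feasible neighborhood to a barrier iterate is familiar from Dikin ellipsoids (Abernethy et al., 2008b).

**Contributions.** In §2, we introduce an algorithm that makes one LMO call per round. In §3, we prove the main new inequality: the inscribed balls it builds have support functions that dominate that of $\mathcal K$ in aggregate, up to a logarithmic term. In §4, we deduce logarithmic regret for strongly convex and exp-concave losses, as well as a reduction that applies to any unconstrained learner. In §5, we show that a nearly linear number of calls is necessary and that the curvature assumption cannot be dropped.

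## 2 Inscribed-ball Frank-Wolfe (IB-FW)

**The setting.** Norms are Euclidean, $B(c,h)$ is the closed ball with center $c$ and radius $h$, and $\|v\|_M^2:=v^\top Mv$.

**Definition 1** (Vial, 1983). A convex set $\mathcal K$ is $\beta$-strongly convex if, for all $x,x'\in\mathcal K$ and $\gamma\in[0,1]$, it contains the ball of radius $\gamma(1-\gamma)\frac\beta2\|x-x'\|^2$ around $\gamma x+(1-\gamma)x'$.

In §§2–4, $\mathcal K$ is $\beta$-strongly convex and $B(0,r)\subset\mathcal K\subset B(0,\rho)$. Its diameter is at most $2/\beta$ (Lemma 7), so $r\le1/\beta$ and we may assume $\rho\le2/\beta$. The losses have subgradients of norm at most $G$ on $\mathcal K$. The learner knows $\beta,r,\rho$ and $G$. We show in §4 how to dispense with $r$ and $\rho$.

After playing $x_t$, the learner obtains $g_t\in\partial f_t(x_t)$ and a matrix $M_t\succeq0$ such that

$$f_t(u)\ge f_t(x_t)+\langle g_t,u-x_t\rangle+\tfrac12\|u-x_t\|_{M_t}^2\qquad\forall u\in\mathcal K.\tag{2}$$

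For example, $M_t=\mu I$ is valid for $\mu$-strongly convex losses.

**Feasibility as a saddle point.** Write $\sigma_C(y):=\max_{u\in C}\langle y,u\rangle$, $\sigma:=\sigma_{\mathcal K}$ and $s(y):=\mathrm{LMO}(-y)$. Minimizing $f$ over $\mathcal K$ amounts to solving

$$\min_w\sup_y\ f(w)+\langle y,w\rangle-\sigma(y).$$

The set enters only through $\sigma$, whose gradient is $s(y)$. We use the Lipschitz continuity of the oracle in the integrated form

$$\sigma(y+z)\le\sigma(y)+\langle z,s(y)\rangle+\frac{\|z\|^2}{2\beta\|y\|}\qquad(y\ne0).\tag{3}$$

**The difficulty of small multipliers.** For bounded steps $z_t$, the last terms of (3) sum to $O(\log T)$ if the multiplier $y_t$ grows linearly. An adversary can prevent this by keeping the best point near the boundary while hardly pushing against it. If $\|y_t\|\approx\sqrt t$, the sum is of order $\sqrt T$.

However, when $y$ is small, retreating towards the interior costs little, and an interior point comes with a whole ball of feasible points. We choose the retreat so that the radius of this ball pays for the last term of (3). Define

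$$\theta:=\frac{3G\rho}{\beta r},\qquad \lambda(y):=\frac{\theta}{\theta+\sigma(y)},\qquad \mathcal B(y):=(1-\lambda(y))\,s(y)+\lambda(y)\,B(0,r).\tag{4}$$

Since $\sigma\ge0$, we have $\lambda(y)\in(0,1]$, and $\mathcal B(y)\subset\mathcal K$ by convexity. One LMO call determines $\mathcal B(y)$, because $\sigma(y)=\langle y,s(y)\rangle$.

**The algorithm.** The primal player minimizes a quadratic model $J_{t-1}$ of the past losses, plus a penalty for leaving the current ball. The dual player accumulates the subgradients of these penalties.

> **Algorithm 1: IB-FW**$(M_0)$, with $M_0\succ0$
>
> Let $y_1=0$ and $J_0(w)=\frac12\|w\|_{M_0}^2$. For $t=1,2,\dots$:
>
> 1. Compute $B_t:=\mathcal B(y_t)$ with one LMO call.
> 2. Let $w_t:=\arg\min_{w\in\mathbb R^d}\{J_{t-1}(w)+G\,\mathrm{dist}(w,B_t)\}$ and $z_t:=-\nabla J_{t-1}(w_t)$.
> 3. Play the projection $x_t$ of $w_t$ onto the ball $B_t$. Receive $g_t$ and $M_t$.
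> 4. Update $J_t(w):=J_{t-1}(w)+\langle g_t+z_t,w-x_t\rangle+\frac12\|w-x_t\|_{M_t}^2$.
> 5. Update $y_{t+1}:=y_t+z_t$.

Every play is feasible, and only line 1 accesses $\mathcal K$.

When $M_t=\mu I$ for all $t\ge0$, a round takes $O(d)$ arithmetic operations. Let $c_t$ be the minimizer of $J_{t-1}$, so that $c_1=0$. Then $x_t$ is the projection of $c_t$ onto $B_t$, the vector $z_t$ is $\mu t(c_t-x_t)$ clipped to norm $G$, and

$$c_{t+1}=\frac{t\,c_t+x_t-(g_t+z_t)/\mu}{t+1}.$$

## 3 Inscribed balls of strongly convex sets

**An aggregate optimality condition.** Analyses of projected methods use the fact that a normal vector $z$ of $\mathcal K$ at $x$ satisfies $\langle z,u-x\rangle\le0$ for all $u\in\mathcal K$. Normal vectors of a smaller ball do not have this property. For the balls (4), it nearly holds after summing over the rounds.

**Theorem 2.** *Let $z_1,\dots,z_T$ be any vectors of norm at most $G$, and let $B_t:=\mathcal B(z_1+\dots+z_{t-1})$. Then, for every $u\in\mathcal K$,*

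$$\sum_{t=1}^T\big(\langle z_t,u\rangle-\sigma_{B_t}(z_t)\big)\le\theta\log(1+T/3).$$

The statement holds for every sequence, so $z_t$ may depend on $B_t$.

**Proof sketch.** We use the merit function

$$\Phi(y):=\sigma(y)-\theta\log\big(1+\sigma(y)/\theta\big).\tag{5}$$

Its gradient is the center of $\mathcal B(y)$. By (3), its second-order error along a step $z$ is at most a constant times $\|z\|^2/(\theta+\sigma(y))$, even near $y=0$. The radius of $\mathcal B(y)$ is $\theta r/(\theta+\sigma(y))$, which has the same denominator. Our choice of $\theta$ then gives $\Phi(y+z)\le\Phi(y)+\sigma_{\mathcal B(y)}(z)$ with no remainder. This inequality telescopes, and $\sigma-\Phi$ is logarithmic. The full proof is in Appendix A.

## 4 IB-FW for strongly convex and exp-concave functions

**Regret bound.** The next result is the usual bound for follow-the-regularized-leader with exact projections, plus the term from Theorem 2. Let $A_t:=M_0+\dots+M_t$.

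**Theorem 3.** *Under (2), the plays of IB-FW satisfy, for every $T$ and every $u\in\mathcal K$,*

$$\sum_{t=1}^T\big(f_t(x_t)-f_t(u)\big)\le\frac12\|u\|_{M_0}^2+\frac12\sum_{t=1}^Tg_t^\top A_{t-1}^{-1}g_t+\theta\log(1+T/3).$$

**Corollary 4.** *With one LMO call per round, IB-FW has the following guarantees.*

*(a) For $\mu$-strongly convex losses, with $M_t=\mu I$ for all $t\ge0$,*

$$\mathrm{Reg}_T\le\frac{G^2}{2\mu}(1+\log T)+\frac{\mu\rho^2}{2}+\frac{3G\rho}{\beta r}\log(1+T/3).$$

*(b) For differentiable $\eta$-exp-concave losses, let $\kappa:=\frac12\min\{\eta,1/(8G\rho)\}$, $M_0=\kappa G^2I$ and $M_t=\kappa g_tg_t^\top$. Then*

$$\mathrm{Reg}_T\le\frac d\kappa\log(1+T/d)+\frac{G\rho}{32}+\frac{3G\rho}{\beta r}\log(1+T/3).$$

These bounds hold against adaptive adversaries, and the algorithm does not need to know $T$. Part (a) requires no smoothness of the losses.

**Proof sketch.** The optimality condition in line 2 makes $z_t$ a normal vector of $B_t$ at $x_t$, with $\|z_t\|\le G$. The penalty covers the cost of playing $x_t$ instead of $w_t$. The standard analysis then leaves only the term $\sum_t\langle z_t,u-x_t\rangle$, which Theorem 2 bounds. The full proofs for this section are in Appendix B.

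**Other learners.** The same balls constrain an arbitrary online linear learner on $\mathbb R^d$. When that learner proposes $w_t$, play its projection $x_t$ onto $B_t=\mathcal B(y_t)$. Then set

$$z_t:=\|g_t\|\frac{w_t-x_t}{\|w_t-x_t\|}\quad(z_t:=0\text{ if }w_t=x_t),\qquad y_{t+1}:=y_t+z_t,$$

and give the learner the loss vector $\tilde g_t:=g_t+z_t$.

**Proposition 5.** *We have $\|\tilde g_t\|\le2\|g_t\|$ and, for every $u\in\mathcal K$,*

$$\sum_{t=1}^T\langle g_t,x_t-u\rangle\le\sum_{t=1}^T\langle\tilde g_t,w_t-u\rangle+\theta\log(1+T/3).$$

Bounds that adapt to $\|u\|$ or to $\sum_t\|g_t\|^2$ therefore transfer to the LMO setting, up to constant factors and an additive logarithm.

**Without an inner ball.** Suppose that $\mathcal K$ has unknown diameter $D>0$ and that no interior point is given. Make two preliminary calls $s_\pm=\mathrm{LMO}(\pm e)$, for any unit vector $e$. Move the origin to their midpoint, and use

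$$r=\tfrac\beta8\|s_+-s_-\|^2,\qquad\rho=2/\beta .$$

These values are valid by Definition 1 and Lemma 7. Definition 1 also puts a ball of radius $\beta D^2/8$ in $\mathcal K$, so $\|s_+-s_-\|\ge\beta D^2/4$ and $r\ge\beta^3D^4/128$. The regret thus remains logarithmic, with $\theta\le768\,G/(\beta^5D^4)$.

**Fewer oracle calls.** Given a budget of $1\le Q\le T$ calls, split the rounds into blocks of length $m=\lceil T/Q\rceil$. Run IB-FW on the average losses of the complete blocks, of which there are at most $Q$, and play $0$ in the remaining rounds. If $\mathcal R(Q)$ denotes the bound of Corollary 4(a) at horizon $Q$, then

$$\mathrm{Reg}_T\le m\big(\mathcal R(Q)+2G\rho\big)=O\Big(\frac TQ\log(1+Q)\Big).\tag{6}$$

## 5 Lower bounds

**The model.** A *learner with budget $Q$* is a deterministic algorithm that is told $T$ and the parameters of the problem. It accesses $\mathcal K$ only through at most $Q$ LMO calls in total, and it sees each $f_t$ in full after playing. Its plays must be feasible on every instance with the given parameters. The oracle may return any minimizer.

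**Theorem 6.** *Let $T,Q\ge1$, and consider $1$-strongly convex losses.*

*(a) On $\frac12$-strongly convex sets with $r=\frac14$, $\rho=1$, $G=4$ and $d=2Q+2$, every learner with budget $Q$ has, on some instance,*

$$\mathrm{Reg}_T\ge\frac{T}{5(Q+1)}.$$

*(b) On general convex sets with $r=\frac14$, $\rho=2$, $G=5$ and a suitable $d=O(Q)$, every learner with budget $Q$ has, on some instance,*

$$\mathrm{Reg}_T\ge\frac{T}{5\,Q^{1/3}}.$$

Part (a) shows that (6) is tight up to its logarithm. In particular, logarithmic regret requires $\Omega(T/\log T)$ calls. At $Q=T$, part (b) matches the upper bound of Garber and Kretzu (2021).

**Proof sketch.** A learner can only play points that belong to every admissible set consistent with the oracle answers. After each call, the adversary changes the loss so that these points fall behind a single comparator. This principle comes from the $T^{3/4}$ lower bounds cited above, and Sinha (2026) states it explicitly. Part (b) adapts it to strongly convex losses. In part (a), the set is the unit ball, but the learner cannot exclude a lens that is thin in a new direction. The full proofs are in Appendix C.

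**Conclusion.** For strongly convex losses and one LMO call per round, the optimal dimension-free regret of deterministic learners is $\Theta(\log T)$ on strongly convex sets and $\Theta(T^{2/3})$ on general convex sets. We have not determined whether the factor $\rho/r$ in $\theta$ is necessary, nor whether the logarithm in (6) can be made additive.

# Appendix

**Outline.** Appendix A establishes the geometric inequalities and Theorem 2. Appendix B contains the regret analysis. Appendix C proves the lower bounds.

## A Strongly convex sets

### A.1 Stability of the oracle

The first lemma is classical. We include a proof to fix the constants.

**Lemma 7.** *If $\mathcal K$ is compact and $\beta$-strongly convex, then (3) holds and the diameter of $\mathcal K$ is at most $2/\beta$.*

*Proof.* Let $y\ne0$, let $s$ maximize $\langle y,\cdot\rangle$ over $\mathcal K$, and let $u\in\mathcal K$. For $\gamma\in(0,1)$, Definition 1 gives

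$$s+\gamma(u-s)+\gamma(1-\gamma)\frac\beta2\|u-s\|^2\frac y{\|y\|}\in\mathcal K .$$

The inner product of this point with $y$ is at most $\langle y,s\rangle$. Dividing the resulting inequality by $\gamma$ and letting $\gamma\to0$ yields

$$\langle y,s-u\rangle\ge\frac\beta2\|y\|\,\|s-u\|^2.\tag{7}$$

Consequently,

$$\langle y+z,u\rangle-\sigma(y)-\langle z,s\rangle\le\|z\|\,\|u-s\|-\frac\beta2\|y\|\,\|u-s\|^2\le\frac{\|z\|^2}{2\beta\|y\|}.$$

Maximizing over $u$ gives (3).

Now let $s$ and $u$ realize the diameter $D>0$. Then $s$ maximizes $\langle s-u,\cdot\rangle$ over $\mathcal K$. Applying (7) with $y=s-u$ gives $D^2\ge\beta D^3/2$. ∎

### A.2 Proof of Theorem 2

**Lemma 8** (One step of the merit function). *For every $y\in\mathbb R^d$ and every $z$ with $\|z\|\le G$,*

$$\Phi(y+z)\le\Phi(y)+\sigma_{\mathcal B(y)}(z).$$

*Proof.* Write $a=\sigma(y)\ge0$, $s=s(y)$ and $\lambda=\theta/(\theta+a)$. Set

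$$\Delta:=\sigma(y+z)-a,\qquad\xi:=\frac{\Delta}{\theta+a}.$$

The function $\sigma$ is $\rho$-Lipschitz, so $|\Delta|\le\rho\|z\|$. Since $\beta r\le1$, we have $\theta\ge3G\rho$, and hence $|\xi|\le1/3$. On this range, $\log(1+\xi)\ge\xi-\xi^2$. Therefore

$$\Phi(y+z)-\Phi(y)=\Delta-\theta\log(1+\xi)\le(1-\lambda)\Delta+\theta\xi^2.\tag{8}$$

We bound the two terms on the right. For the first, suppose that $y\ne0$. Using (3), $1-\lambda=a/(\theta+a)$ and $a\le\rho\|y\|$, we get

$$(1-\lambda)\Delta\le(1-\lambda)\langle z,s\rangle+\frac{\rho\|z\|^2}{2\beta(\theta+a)}.$$

This inequality also holds for $y=0$, because then $1-\lambda=0$. For the second term, $\rho\le2/\beta$ gives

$$\theta\xi^2\le\frac{\rho^2\|z\|^2}{\theta+a}\le\frac{2\rho\|z\|^2}{\beta(\theta+a)}.$$

Substituting both bounds in (8), and using $\|z\|\le G$ and $\theta r=3G\rho/\beta$, we obtain

$$\Phi(y+z)-\Phi(y)\le(1-\lambda)\langle z,s\rangle+\frac{5G\rho\,\|z\|}{2\beta(\theta+a)}\le(1-\lambda)\langle z,s\rangle+\lambda r\|z\|.$$

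The right-hand side equals $\sigma_{\mathcal B(y)}(z)$. ∎

*Proof of Theorem 2.* Let $Y=\sum_tz_t$. Since $\Phi(0)=0$, summing Lemma 8 gives $\Phi(Y)\le\sum_t\sigma_{B_t}(z_t)$. For $u\in\mathcal K$, it follows that

$$\langle Y,u\rangle-\sum_t\sigma_{B_t}(z_t)\le\sigma(Y)-\Phi(Y)=\theta\log\big(1+\sigma(Y)/\theta\big).$$

Finally, $\sigma(Y)\le\rho GT\le\theta T/3$. ∎

## B Regret analysis

### B.1 First lemmas

**Lemma 9** (The penalty yields a normal vector). *The iterates of IB-FW satisfy*

$$\|z_t\|\le G,\qquad\langle z_t,x_t\rangle=\sigma_{B_t}(z_t),\qquad\langle z_t,w_t-x_t\rangle=G\|w_t-x_t\|.$$

*Proof.* By line 2, $z_t$ is a subgradient at $w_t$ of the function

$$w\mapsto G\,\mathrm{dist}(w,B_t)=\max_{\|z\|\le G}\{\langle z,w\rangle-\sigma_{B_t}(z)\}.$$

The subgradients of this function are the maximizers on the right. Thus $\|z_t\|\le G$ and $\langle z_t,w_t\rangle-\sigma_{B_t}(z_t)=G\|w_t-x_t\|$. Since $x_t\in B_t$,

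$$G\|w_t-x_t\|=\langle z_t,w_t\rangle-\sigma_{B_t}(z_t)\le\langle z_t,w_t-x_t\rangle\le G\|w_t-x_t\|.$$

Both inequalities are therefore equalities. ∎

**Lemma 10** (Progress of the model). *For every $t\ge1$,*

$$\min J_t\ge\min J_{t-1}-\tfrac12g_t^\top A_{t-1}^{-1}g_t .$$

*Proof.* The quadratic $J_{t-1}$ has Hessian $A_{t-1}$ and gradient $-z_t$ at $w_t$. Expand it around $w_t$ and drop the nonnegative term $\frac12\|w-x_t\|^2_{M_t}$ from $J_t$. For every $w$, this gives

$$J_t(w)\ge J_{t-1}(w_t)+\langle z_t+g_t,w_t-x_t\rangle+\Big[\langle g_t,w-w_t\rangle+\tfrac12\|w-w_t\|_{A_{t-1}}^2\Big].$$

The first term is at least $\min J_{t-1}$. The second is nonnegative, by Lemma 9 and $\|g_t\|\le G$. The bracket is at least $-\frac12g_t^\top A_{t-1}^{-1}g_t$. ∎

### B.2 Proof of Theorem 3

Fix $u\in\mathcal K$. The definition of $J_T$ and (2) give

$$J_T(u)\le\tfrac12\|u\|_{M_0}^2+\sum_t\big(f_t(u)-f_t(x_t)\big)+\sum_t\langle z_t,u-x_t\rangle .$$

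Since $\min J_0=0$, Lemma 10 gives $J_T(u)\ge-\frac12\sum_tg_t^\top A_{t-1}^{-1}g_t$. By Lemma 9 and Theorem 2,

$$\sum_t\langle z_t,u-x_t\rangle=\sum_t\big(\langle z_t,u\rangle-\sigma_{B_t}(z_t)\big)\le\theta\log(1+T/3).$$

Combining the three inequalities proves the theorem. ∎

### B.3 Proof of Corollary 4

For (a), we have $A_{t-1}=\mu tI$, and $\sum_{t\le T}1/t\le1+\log T$.

For (b), we use Lemma 3 of Hazan et al. (2007). It states that if $f$ is $\eta$-exp-concave with gradients bounded by $G$ on a convex set of diameter at most $D$, then for all $x,u$ in that set and all $0<\kappa\le\frac12\min\{\eta,1/(4GD)\}$,

$$f(u)\ge f(x)+\langle\nabla f(x),u-x\rangle+\frac\kappa2\langle\nabla f(x),u-x\rangle^2 .$$

Taking $D=2\rho$ gives (2) with $M_t=\kappa g_tg_t^\top$.

Let $\omega_t:=\kappa g_t^\top A_{t-1}^{-1}g_t$. Since $A_{t-1}\succeq\kappa G^2I$, we have $\omega_t\in[0,1]$, and so $\omega_t\le2\log(1+\omega_t)$. Moreover, $\det A_t=(1+\omega_t)\det A_{t-1}$. Hence

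$$\frac12\sum_tg_t^\top A_{t-1}^{-1}g_t\le\frac1\kappa\log\frac{\det A_T}{\det A_0}\le\frac d\kappa\log(1+T/d).$$

The last step uses the AM-GM inequality and $\operatorname{tr}A_T\le\kappa G^2(d+T)$. Finally, $\frac12\|u\|^2_{M_0}\le\kappa G^2\rho^2/2\le G\rho/32$. ∎

### B.4 Proof of Proposition 5

By construction, $\|z_t\|\le\|g_t\|\le G$. Since $x_t$ is the projection of $w_t$ onto $B_t$, we have $\langle z_t,x_t\rangle=\sigma_{B_t}(z_t)$. Also,

$$\langle g_t,x_t-w_t\rangle\le\|g_t\|\,\|w_t-x_t\|=\langle z_t,w_t-x_t\rangle .$$

Adding $\langle g_t,w_t-u\rangle$ to both sides gives

$$\langle g_t,x_t-u\rangle\le\langle\tilde g_t,w_t-u\rangle+\langle z_t,u\rangle-\sigma_{B_t}(z_t).$$

Sum over $t$ and apply Theorem 2. ∎

## C Proof of Theorem 6

Both instances are built while simulating the learner. Because the learner is deterministic, it behaves in the same way on the completed instance.

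We use the following observation twice. Suppose that all oracle answers before round $t$'s play are also valid for another admissible set $\mathcal K'$. The learner would then play the same $x_t$ on $\mathcal K'$, so $x_t\in\mathcal K'$.

### C.1 Strongly convex sets

**The instance.** Let $\mathcal K=B(0,1)\subset\mathbb R^{2Q+2}$, and fix a unit vector $e_0$. Divide the rounds into maximal phases such that no oracle call occurs between two plays of the same phase. There are at most $Q+1$ phases. Let $T_j$ be the length of phase $j$.

At the first play of phase $j$, choose a unit vector $e_j$ orthogonal to $e_0,\dots,e_{j-1}$ and to all oracle answers so far. This imposes at most $2Q+1$ linear conditions, so such a vector exists. Throughout the phase, use

$$f_t(x)=\tfrac12\|x-e_0\|^2-\langle e_0+e_j,x\rangle .$$

This loss is $1$-strongly convex, and its gradient has norm at most $2+\sqrt2\le4$ on $\mathcal K$.

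**The learner's loss.** Consider the lens

$$\mathcal K':=B(0,1)\cap B(-\sqrt3\,e_j,2).$$

A ball of radius $R$ is $1/R$-strongly convex, and intersections preserve this property. Thus $\mathcal K'$ is $\frac12$-strongly convex. It contains $B(0,\frac14)$ because $\sqrt3+\frac14<2$.

Each oracle answer $a$ given so far satisfies $\|a+\sqrt3e_j\|^2=\|a\|^2+3\le4$. It therefore lies in $\mathcal K'\subset\mathcal K$ and is a valid answer for $\mathcal K'$. It follows that every play of phase $j$ lies in $\mathcal K'$. Hence $\|x_t\|\le1$ and $\|x_t\|^2+2\sqrt3\langle e_j,x_t\rangle\le1$, which give

$$\langle e_j,x_t\rangle\le\frac{1-\|x_t\|^2}{2}\le1-\|x_t\|\le1-\langle e_0,x_t\rangle .$$

Thus $f_t(x_t)\ge-1$ in every round.

**The comparator.** For a unit vector $u$,

$$\sum_tf_t(u)=T-\Big\langle2Te_0+\sum_jT_je_j,\,u\Big\rangle .$$

The minimum over unit vectors is $T-\sqrt{4T^2+S}$, where $S:=\sum_jT_j^2$ satisfies $T^2/(Q+1)\le S\le T^2$. Therefore

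$$\mathrm{Reg}_T\ge\sqrt{4T^2+S}-2T\ge\frac{S}{(2+\sqrt5)\,T}\ge\frac T{5(Q+1)}.\qquad∎$$

### C.2 General convex sets

**The instance.** Let $m:=\lceil4Q^{2/3}\rceil$, $N:=Q+m$ and $d:=2N+Q+1$. We have $m^{3/2}\ge8Q$ and $m^{3/2}\ge2m$, so $N\le m^{3/2}$. Also, $m\le5Q^{2/3}$.

We will choose orthonormal vectors $e_0,e_1,b_1,\dots,e_N,b_N$. In terms of these vectors, define

$$u_k:=e_0+\frac1m\sum_{i=1}^ke_i,\qquad a_k:=u_k+b_k,$$

$$\mathcal K_k:=\mathrm{conv}\big(B(0,\tfrac14)\cup\{a_1,\dots,a_k\}\big),\qquad\mathcal K:=\mathrm{conv}(\mathcal K_N\cup\{u_N\}).$$

All these sets lie in $B(0,2)$, because $\|a_k\|^2\le2+N/m^2\le3$.

**The oracle.** Fix the vectors with index at most $m$ in advance, and start a counter at $k=m$. When the learner makes a query $p$:

1. Increase $k$ by one.
2. Choose $e_k$ and $b_k$ orthogonal to all earlier vectors and to all queries so far, including $p$.
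3. Return a minimizer of $\langle p,\cdot\rangle$ over $\mathcal K_k$.

After the last round, choose any remaining vectors in the same way. The value of $d$ leaves room for all these choices.

For such a query, $\langle p,a_l\rangle=\langle p,u_N\rangle=\langle p,a_k\rangle$ for every $l\ge k$. The answer therefore minimizes $\langle p,\cdot\rangle$ over $\mathcal K$, and over every $\mathcal K_l$ with $l\ge k$. By the observation above, a play made while the counter equals $k$ lies in $\mathcal K_k$.

**The learner's loss.** For such a play, use

$$f_t(x)=\tfrac12\|x-e_0\|^2+\langle v_k-e_0,x\rangle,\qquad v_k:=\frac1{\sqrt m}\sum_{i=k-m+1}^k(b_i-e_i).$$

This loss is $1$-strongly convex. Since $\|v_k-e_0\|=\sqrt3$, its gradient has norm at most $3+\sqrt3\le5$ on $B(0,2)$.

For $i\le k-m$, we have $\langle v_k,a_i\rangle=0$. For $k-m<i\le k$, we have

$$\langle v_k,a_i\rangle=\frac1{\sqrt m}\Big(1-\frac{i-k+m}{m}\Big)\ge0 .$$

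Thus $\langle v_k-e_0,a_i\rangle\ge-1$ for all $i\le k$. On $B(0,\frac14)$, the same linear function is at least $-\sqrt3/4$. It is therefore at least $-1$ on $\mathcal K_k$, which gives $f_t(x_t)\ge-1$.

**The comparator.** In every round,

$$f_t(u_N)=\frac N{2m^2}-1-\frac1{\sqrt m}\le-1-\frac1{2\sqrt m},$$

where we used $N\le m^{3/2}$. Hence

$$\mathrm{Reg}_T\ge\frac T{2\sqrt m}\ge\frac T{5\,Q^{1/3}}.\qquad∎$$
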